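\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\setlist[enumerate,1]{leftmargin=2em,label={\rm(\roman*)}}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\X{\mathcal X}
\def\W{\mathcal W}
\def\e{\varepsilon}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bc{\mathbf c}
\def\bl{\boldsymbol\ell}
\def\bt{\mathbf t}
\def\hD{\widehat\triangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}

\title[All irreducible $\triangle_q$-modules at roots of unity]
{Cyclic bidiagonal modules and all irreducible modules of the universal
Askey--Wilson algebra at roots of unity}
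\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be an algebraically closed field of any characteristic, and let
$q\in\F$ be a root of unity such that $q^2$ has order $N\geq 3$. Huang classified
the finite-dimensional irreducible modules of the universal Askey--Wilson algebra
$\triangle_q$ that have a marginal weight. We remove this hypothesis. Up to
twisting by two explicit automorphisms, every irreducible $\triangle_q$-module is
a direct summand of a module on which the generators $A$ and $B$ are cyclic
bidiagonal. The irreducible modules of dimension $N$ correspond bijectively to the
smooth points of the spectrum of the center. Over a singular point, the
irreducible modules correspond to vertices of an affine Dynkin diagram of type
$A_1$, $A_2$, $A_3$ or $D_4$, and their dimensions are Kac coordinates. Finally we
describe, through the McKay correspondence, the whole category of
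finite-dimensional modules on which the three defining central elements and the
Casimir element act as given scalars.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The following conventions are in force in the whole paper. The field $\F$ is
algebraically closed, of arbitrary characteristic. The scalar $q\in\F$ is a root
of unity, the order $N$ of $q^2$ is at least $3$, and $\e=q^N\in\{\pm1\}$. Note
that $N\neq0$ in $\F$. For an invertible element $u$ we write $[u]=u+u^{-1}$. The
polynomial $T_N$ is defined by $T_N([u])=[u^N]$. A bold letter denotes an $N$th
power. Thus if $t=(a,b,c,\ell)\in{\F^\times}^4$ then
$\bt=(\ba,\bb,\bc,\bl)=(a^N,b^N,c^N,\ell^N)$.

Zhedanov \cite{Zh} introduced the Askey--Wilson algebras to express the
bispectrality of the Askey--Wilson polynomials. We study the following central
extension, which is due to Terwilliger.

\begin{defn}[\cite{Ter}]
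The {\it universal Askey--Wilson algebra} $\triangle_q$ is the $\F$-algebra with
generators $A,B,C$, central generators $\alpha,\beta,\gamma$, and relations
\begin{equation}\label{rel}
\begin{aligned}
qBC-q^{-1}CB&=(q-q^{-1})\alpha-(q^2-q^{-2})A,\\
qCA-q^{-1}AC&=(q-q^{-1})\beta-(q^2-q^{-2})B,\\
qAB-q^{-1}BA&=(q-q^{-1})\gamma-(q^2-q^{-2})C.
\end{aligned}
\end{equation}
\end{defn}

We normalize the Casimir element as
$$
\Omega=(q-q^{-1})^2-qABC-q^2A^2-q^{-2}B^2-q^2C^2+qA\alpha+q^{-1}B\beta+qC\gamma,
$$
and we set $x=\e T_N(A)$, $y=\e T_N(B)$, $z=\e T_N(C)$. For $t=(a,b,c,\ell)$ define
\begin{gather*}
\alpha(t)=[b][c]+[a][\ell],\qquad \beta(t)=[c][a]+[b][\ell],\qquad
\gamma(t)=[a][b]+[c][\ell],\\
\Omega(t)=[a]^2+[b]^2+[c]^2+[\ell]^2+[a][b][c][\ell]-4,\\
G_t=xyz+x^2+y^2+z^2-\alpha(\bt)x-\beta(\bt)y-\gamma(\bt)z+\Omega(\bt).
\end{gather*}
The coefficients of $G_t$ are polynomials in $\alpha(t),\beta(t),\gamma(t),\Omega(t)$.
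Hence $G_t$ defines a polynomial $G$ in the seven variables
$\alpha,\beta,\gamma,\Omega,x,y,z$.

\begin{thm}[Huang \cite{H16}]\label{thm:center}
Over any field, the center $Z$ of $\triangle_q$ is the commutative algebra
generated by $\alpha,\beta,\gamma,\Omega,x,y,z$ subject to the relation $G=0$.
\end{thm}

Let $\X\subset\F^7$ be the hypersurface $G=0$, and let $S_t\subset\F^3$ be the
cubic surface $G_t=0$. For $p\in S_t$ we write $(t;p)$ for the point
$(\alpha(t),\beta(t),\gamma(t),\Omega(t),p)$. Every point of $\X$ has this form.
A module has {\it central character} $\chi\in\X$ if $Z$ acts on it by evaluation
at $\chi$. Since $\triangle_q$ is a finite $Z$-module, every irreducible module is
finite-dimensional and has a central character.

We recall what is known. Set
$$
\varphi_t(h)=([h]-[\ell])([abh]-[c]).
$$
Let $\lambda=q^{-1}\ell$ and $k_i=\lambda^{-1}q^{2i}$. The {\it Verma module}
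$M_\lambda(a,b,c)$ of \cite{H15} has a basis $\{m_i\}_{i\geq0}$ with
\begin{equation}\label{verma}
Am_i=[ak_i]m_i+m_{i+1},\qquad Bm_i=[bk_i]m_i+\varphi_t(q^{-1}k_i)m_{i-1},
\end{equation}
where $m_{-1}=0$. The elements $\alpha,\beta,\gamma$ act on it as
$\alpha(t),\beta(t),\gamma(t)$. It exists for every $q$ with $q^4\neq1$. If
$\lambda=q^n$, the quotient by the span of $\{m_i\}_{i>n}$ is denoted by
$V_n(a,b,c)$. For $\delta\in\F$, the quotient by the span of
$\{\delta m_i-m_{N+i}\}_{i\geq0}$ is denoted by $W^\delta_\lambda(a,b,c)$. A scalar
$\mu\in\F^\times$ is a {\it marginal weight} of a module if some nonzero vector $v$
satisfies $(B-[\mu])v=0$ and $(B-[\mu q^2])(B-[\mu])Av=0$.

Huang proved in \cite{H21} that $N$ is the largest dimension of an irreducible
module. In \cite{H26} he classified the irreducible modules with a marginal
weight: they are the irreducible members of the two families $V_n(a,b,c)$ and
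$W^\delta_\lambda(a,b,c)$. All irreducible modules of dimension less than $N$ are
of this kind. Most of those of dimension $N$ are not, as Theorem
\ref{thm:marginal} below shows.

The closest further result is due to Yu \cite{Yu}. He works over $\mathbb C$ with
the skein algebra of the four-punctured sphere, which is obtained from
$\triangle_q$ by adjoining central elements $[a],[b],[c],[\ell]$. He constructs a
module of maximal dimension for every central character and determines the Azumaya
locus; see also \cite{HP}. Thus over $\mathbb C$ a list of the irreducible
$\triangle_q$-modules can be extracted from \cite{H26,Yu}. We treat all
characteristics with a single family of matrices. We also determine the structure
of $\triangle_q$ over the non-Azumaya points, in Theorems \ref{thm:fiber} and
\ref{thm:mckay}. To our knowledge these two theorems are new even over $\mathbb C$.

\begin{defn}\label{defn:U}
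Let $t=(a,b,c,\ell)\in{\F^\times}^4$ and $k\in\F^\times$. For $i\in\Z/N\Z$ put
$k_i=kq^{2i}$ and $\varphi_i=\varphi_t(q^{-1}k_i)$, and choose $e_i,f_i\in\F$ with
$e_if_i=\varphi_i$. Let $U=U(t;k,e,f)$ be the vector space with basis
$\{u_i\}_{i\in\Z/N\Z}$ and operators
$$
Au_i=[ak_i]u_i+e_{i+1}u_{i+1},\qquad Bu_i=[bk_i]u_i+f_iu_{i-1}.
$$
We call $U$ a {\it cyclic bidiagonal module}, and we set
$$
\kappa=\e k^N,\qquad X=\e\prod_ie_i,\qquad Y=\e\prod_if_i.
$$
\end{defn}

\begin{thm}\label{thm:U}
There is a unique $\triangle_q$-module structure on $U$ with these actions of $A,B$
and with $\gamma$ acting as $\gamma(t)$. It has central character $(t;x,y,z)$, where
\begin{equation}\label{xyz}
x=[\ba\kappa]+X,\qquad y=[\bb\kappa]+Y,\qquad
z=[\ba/\bb]+\frac1\kappa\Bigl([\bc]+\frac{[\bl]}{\ba\bb}-\frac x\bb-\frac y\ba\Bigr).
\end{equation}
For fixed $t$, the triple $(\kappa,X,Y)$ runs through all solutions in
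$\F^\times\times\F^2$ of $XY=\varphi_{\bt}(\kappa)$.
\end{thm}

The module $W^\delta_\lambda(a,b,c)$ is the case $k=q/\ell$, $e_0=\delta$, $f_0=0$ and
$e_i=1$ for $i\neq0$. The algebra $\triangle_q$ has automorphisms
$$
\rho:(A,B,C,\alpha,\beta,\gamma)\mapsto(C,A,B,\gamma,\alpha,\beta),\qquad
\vee:(A,B,\alpha,\beta,\gamma)\mapsto(B,A,\beta,\alpha,\gamma),
$$
and both fix $\Omega$ \cite{Ter}. For an automorphism $g$ and a module $V$, let
$V^g$ be the module on which each $u\in\triangle_q$ acts as $g(u)$ does on $V$. Our
classification theorem is as follows.

\begin{thm}\label{thm:main}
For every $\chi\in\X$ the following statements hold:
\begin{enumerate}
\item There is a cyclic bidiagonal module $U$ such that one of $U$, $U^\rho$,
$(U^\rho)^\vee$ has central character $\chi$. Denote any such module by $U_\chi$.
\item The irreducible modules with central character $\chi$ are exactly the
composition factors of $U_\chi$. Their multiplicities in $U_\chi$ depend only on $\chi$.
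\item $U_\chi$ is irreducible if and only if $\chi$ is a smooth point of $\X$.
\end{enumerate}
In particular $\chi\mapsto U_\chi$ is a bijection from the smooth locus of $\X$ onto
the set of isomorphism classes of $N$-dimensional irreducible $\triangle_q$-modules.
\end{thm}

For the skein algebra, whose center is larger, the Azumaya locus properly contains
the smooth locus \cite{Yu}. The next result locates the modules of \cite{H26} in
this classification. Part (ii) is a closed form for the equivalence relation
$\simeq$ of \cite[Theorem 1.14]{H26}, which is defined there by generators.

\begin{thm}\label{thm:marginal}
\begin{enumerate}
\item An $N$-dimensional irreducible module with central character $(t;x,y,z)$ has
a marginal weight if and only if
$y\in\{[\bb\bl],[\bb/\bl],[\ba\bc],[\ba/\bc]\}$.
\item Two irreducible modules of the form $W^\delta_\lambda(a,b,c)$ are isomorphic
if and only if they give the same values to
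$$
\alpha(t),\ \beta(t),\ \gamma(t),\ \Omega(t),\quad [\ba/\bl]+\e\delta,\quad [\bb/\bl],\quad
\bl[\bc]+\frac{1-\bl^2}{\ba\bb}-\frac{\e\delta\bl}{\bb},
$$
where $t=(a,b,c,\lambda q)$.
\end{enumerate}
\end{thm}

We turn to the singular points. The $24$ monomials
$$
a^{\pm2},\quad b^{\pm2},\quad c^{\pm2},\quad \ell^{\pm2},\quad
a^{\pm1}b^{\pm1}c^{\pm1}\ell^{\pm1}
$$
form a root system $\Phi$ of type $D_4$. We add roots by adding exponent vectors,
and $\langle r,r'\rangle$ is half the dot product of the exponent vectors. The Weyl
group $\W$ acts on $T={\F^\times}^4/\{\pm1\}$. The point $(t;p)$ and the surface
$S_t$ depend only on the $\W$-orbit of $t$ in $T$. Put
$$
\Phi_t=\{r\in\Phi\mid r(t)^N=1\}.
$$
An irreducible component $\Psi$ of $\Phi_t$ has type $A_1,A_2,A_3$ or $D_4$. We call
$\Psi$ {\it resonant} if $r(t)\neq1$ for some $r\in\Psi$. The set
$$
\widehat\Psi=\{(r,m)\in\Psi\times\Z\mid r(t)=q^{2m}\}
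$$
is an affine root system with null root $(0,N)$. It has a base $\pi_i=(r_i,s_i)$,
$0\leq i\leq n$, with all $s_i\geq0$; see Section \ref{s:roots}. We have
$$
\textstyle\sum_in_i\pi_i=(0,N),
$$
where $n_i=2$ at the central vertex in type $D_4$ and $n_i=1$ otherwise. The $s_i$
are the {\it Kac coordinates} of $t$ on $\Psi$; compare \cite[Chapter 8]{Kac}. If
$\Psi$ is resonant then every $s_i$ is less than $N$.

Let $\pi=(r,m)\in\widehat\Psi$ with $0<m<N$. Move $(t,r)$ by an element of $\W$ so
that $r=\ell^2$, and choose the representative $(a,b,c,\ell)$ of $t$ with
$\ell=q^m$. Then define
\begin{equation}\label{Vpi}
V(\pi)=V_{m-1}(a,b,c),\qquad p_\Psi=([\ba\bl],[\bb\bl],[\bc\bl]).
\end{equation}
The composition factors of $V(\pi)$ do not depend on the choices made.

\begin{thm}\label{thm:fiber}
For every $t\in T$ the following statements hold:
\begin{enumerate}
\item The point $p_\Psi$ depends only on $t$ and $\Psi$. The map $\Psi\mapsto p_\Psi$
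is a bijection from the resonant components of $\Phi_t$ onto the points $p\in S_t$
for which $(t;p)$ is singular in $\X$.
\item Let $\chi=(t;p_\Psi)$. The modules $V(\pi_i)$ with $s_i>0$ are irreducible and
mutually nonisomorphic, and they are all the irreducible modules with central
character $\chi$. The module $V(\pi_i)$ has dimension $s_i$ and occurs $n_i$ times in
$U_\chi$.
\end{enumerate}
\end{thm}

Thus at most five irreducible modules share a central character. The last theorem
concerns modules that need not be irreducible. Let $\triangle_t$ be the quotient of
$\triangle_q$ in which $\alpha,\beta,\gamma,\Omega$ equal
$\alpha(t),\beta(t),\gamma(t),\Omega(t)$. For $p\in S_t$ let $R$ be the completed local
ring of $S_t$ at $p$, and let $\hD=\triangle_t\otimes_{\F[S_t]}R$. The category of
finite-dimensional $\triangle_t$-modules is the direct sum, over $p\in S_t$, of the
categories of $\hD$-modules of finite length.

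\begin{thm}\label{thm:mckay}
\begin{enumerate}
\item If $(t;p)$ is smooth in $\X$ then $\hD\cong{\rm Mat}_N(R)$.
\item If $p=p_\Psi$ for a resonant $\Psi$, then $R$ is a rational double point of the
same type as $\Psi$, and
$$
\hD\cong\End_R\bigl(M_0^{\oplus s_0}\oplus M_1^{\oplus s_1}\oplus\cdots\oplus M_n^{\oplus s_n}\bigr).
$$
Here $M_0,\ldots,M_n$ are the indecomposable reflexive $R$-modules, labeled by a suitable
identification of the McKay graph of $R$ with the Dynkin diagram of $\widehat\Psi$.
\end{enumerate}
\end{thm}

Several ideas below come from earlier work. The role of the root system $D_4$ for
the surfaces $S_t$ is well known; see \cite{Ob}. The links between double affine
Hecke algebras and preprojective algebras in \cite{CBS,EOR} suggested the form of
Theorems \ref{thm:fiber} and \ref{thm:mckay}, although we do not use them. Cyclic
matrices whose opposite entries have prescribed products, and the plan of realizing
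every central character, appear in \cite{Yu}. The map in Section \ref{s:U} from
$\triangle_q$ to a generalized Weyl algebra \cite{Bav} is a relative of Terwilliger's map
to $U_q(\mathfrak{sl}_2)$ \cite{Ter2}. The proof of Theorem \ref{thm:main}(iii) follows the
method of Brown and Goodearl \cite{BG}.

The paper is organized as follows. Section \ref{s:pre} collects facts about the
center and the root system. Section \ref{s:U} proves Theorem \ref{thm:U}. Section
\ref{s:cover} computes the central characters of the twisted modules. Sections
\ref{s:main} and \ref{s:marginal} prove Theorems \ref{thm:main} and
\ref{thm:marginal}. Section \ref{s:roots} shows that the composition factors of
$V(\pi)$ are additive in $\pi$. Sections \ref{s:fiber} and \ref{s:mckay} prove Theorems
\ref{thm:fiber} and \ref{thm:mckay}.

\section{The center and the root system}\label{s:pre}

\begin{lem}\label{lem:CM}
The algebra $\triangle_q$ is a noetherian domain of finite global dimension. It is a
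finitely generated maximal Cohen--Macaulay $Z$-module.
\end{lem}
\begin{proof}
By \cite[Theorem 4.1]{Ter} the ordered monomials in $A,B,C,\alpha,\beta,\gamma$ form
a basis. Hence the associated graded algebra for the degree filtration is a quantum
affine space. The first claim follows from \cite[1.6.6, 1.6.9, 7.6.18]{MR}. The same
basis shows that $\triangle_q$ is free of rank $N^3$ over the central polynomial ring
$\F[\alpha,\beta,\gamma,x,y,z]$. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:normal}
Each $S_t$ is an irreducible normal surface, and $Z$ is a normal domain of dimension six.
\end{lem}
\begin{proof}
Suppose that $G_t=(z+g)(z+g')$ with $g,g'\in\F[x,y]$. Then $g+g'$ has leading form $xy$
and $gg'$ has leading form $x^2+y^2$, which is impossible. Hence $G_t$ is irreducible.
The polynomials $\partial_xG_t$, $\partial_yG_t$, $\partial_zG_t$ and
$G_t-x\partial_xG_t$ have leading forms $yz$, $zx$, $xy$ and $y^2+z^2-x^2$. These forms
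have no common nontrivial zero, so $S_t$ has finitely many singular points. Hence the
singular locus of $\X$ has dimension at most four. Serre's criterion now applies to the
hypersurfaces $S_t$ and $\X$.
\end{proof}

The weight lattice of $\Phi$ consists of the monomials of even total degree. Thus $T$ is
the maximal torus of the simply connected group of type $D_4$. The reflection in $a^2$
inverts $a$, and similarly for $b,c,\ell$. The reflection in $abc\ell$ divides all four
coordinates by $\sqrt{abc\ell}$.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item The map $t\mapsto(\alpha(t),\beta(t),\gamma(t),\Omega(t))$ induces a bijection
$T/\W\to\F^4$.
\item The stabilizer of $t\in T$ in $\W$ is generated by the reflections in the roots $r$
with $r(t)=1$.
\item The stabilizer of the root $\ell^2$ is generated by the inversions of $a,b,c$. The
group $\W$ is transitive on the pairs of roots $(r,r')$ with $\langle r,r'\rangle=-1$.
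\end{enumerate}
\end{lem}
\begin{proof}
(i): The functions $\alpha(t),\beta(t),\gamma(t),\Omega(t)-4$ are the orbit sums of the
fundamental weights. They generate the ring of $\W$-invariants freely
\cite[Chapter VI, \S3.4]{Bou}.

(ii): This is Steinberg's connectedness theorem \cite[Theorems 3.5.3, 3.5.4, 3.5.6]{Car}.

(iii): The stabilizer has order $192/24=8$ and contains the three inversions. They
permute transitively the eight roots $a^{\pm1}b^{\pm1}c^{\pm1}\ell^{-1}$.
\end{proof}

\begin{thm}[{\cite[Theorems 1.6--1.9]{H26}}]\label{thm:huang}
Let $0\leq n\leq N-2$.
\begin{enumerate}
\item Every irreducible module of dimension $n+1$ is isomorphic to some $V_n(a,b,c)$.
\item $V_n(a,b,c)$ is reducible if and only if $a^{\pm1}b^{\pm1}c^{\pm1}=q^{n-2j+1}$ for
some choice of signs and some $j$ with $1\leq j\leq n$.
\item Irreducible modules $V_n(a,b,c)$ and $V_n(a',b',c')$ are isomorphic if and only if
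$([a],[b],[c])=([a'],[b'],[c'])$.
\item Every irreducible module of dimension $N$ with a marginal weight is isomorphic to
some $W^\delta_\lambda(a,b,c)$.
\end{enumerate}
\end{thm}

\section{Proof for Theorem \ref{thm:U}}\label{s:U}

Put $\sigma_\pm(t)=[c]+(ab)^{\pm1}[\ell]$ and $\sigma_0(t)=[ab]+[c][\ell]$. Expanding gives
\begin{gather}
\varphi_t(h)=[abh^2]-\sigma_+h+\sigma_0-\sigma_-h^{-1},\label{phi}\\
\gamma(t)=\sigma_0+[a/b],\qquad \Omega(t)=\sigma_+\sigma_-+[a/b]\sigma_0.\label{sigma}
\end{gather}

In the next proposition $q,a,b,c,\ell$ are indeterminates. Let $\mathcal G$ be the algebra
over $\Z[q^{\pm1},a^{\pm1},b^{\pm1},c^{\pm1},\ell^{\pm1}]$ generated by $K^{\pm1},E,F$
subject to
$$
KE=q^2EK,\qquad FK=q^2KF,\qquad EF=\varphi_t(q^{-1}K),\qquad FE=\varphi_t(qK).
$$
In $\mathcal G$ define $A=[aK]+E$, $B=[bK]+F$ and $C=C_0+C_++C_-$, where
\begin{equation}\label{C}
C_0=\sigma_-K^{-1}-\frac{[q]}{ab}K^{-2},\qquad C_+=-\frac1{qb}EK^{-1},\qquad
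C_-=-\frac1{qa}K^{-1}F.
\end{equation}

\begin{prop}\label{prop:GWA}
These elements satisfy \eqref{rel} with
$(\alpha,\beta,\gamma)=(\alpha(t),\beta(t),\gamma(t))$, and the corresponding element
$\Omega$ equals $\Omega(t)$.
\end{prop}
\begin{proof}
The relations of $\mathcal G$ and \eqref{phi} give
\begin{align*}
qE[bK]-q^{-1}[bK]E&=-(q^2-q^{-2})C_+,\\
q[aK]F-q^{-1}F[aK]&=-(q^2-q^{-2})C_-,\\
(q-q^{-1})[aK][bK]+qEF-q^{-1}FE&=(q-q^{-1})\gamma(t)-(q^2-q^{-2})C_0.
\end{align*}
Their sum is the third relation of \eqref{rel}.

Every element of $\mathcal G$ can be written as
$\sum_{j\geq0}E^jg_j(K)+\sum_{j>0}F^jg_{-j}(K)$ with Laurent polynomials $g_j$. Specialize
the five indeterminates to algebraically independent complex numbers. Then $\mathcal G$
acts on the Verma module \eqref{verma} by $Km_i=k_im_i$, $Em_i=m_{i+1}$ and
$Fm_i=\varphi_t(q^{-1}k_i)m_{i-1}$. The $k_i$ are distinct and
$\varphi_t(q^{-1}k_i)\neq0$ for $i\geq1$. Hence an element acts as zero only if all its
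$g_j$ vanish. The elements $A,B,C$ of $\mathcal G$ act as the generators of $\triangle_q$
do. So the other two relations hold in $\mathcal G$.

The vector $m_0$ spans an eigenspace of $B$ and generates the Verma module. Thus the
central element $\Omega$ acts as a scalar, and it equals the constant term of its
component $g_0$. Write $\langle\,\cdot\,\rangle$ for this constant term. From \eqref{phi} and
\eqref{C} we read off
$$
\langle A\rangle=\langle B\rangle=\langle C\rangle=0,\qquad
\langle A^2\rangle=\langle B^2\rangle=2,\qquad
\langle C^2\rangle=\langle C_+C_-\rangle+\langle C_-C_+\rangle=2.
$$
There are three contributions to $\langle ABC\rangle$:
\begin{gather*}
\langle([aK][bK]+EF)C_0\rangle=-q^{-1}(\sigma_+\sigma_-+[q]^2),\\
\langle E[bK]C_-\rangle=-\frac{b\sigma_0}{qa}-q,\qquad
\langle[aK]FC_+\rangle=-\frac{a\sigma_0}{qb}-q.
\end{gather*}
Therefore
$\Omega=(q-q^{-1})^2+[q]^2-2[q^2]+\sigma_+\sigma_-+[a/b]\sigma_0=\Omega(t)$.
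\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
The algebra $\mathcal G$ acts on $U$ by $Ku_i=k_iu_i$, $Eu_{i-1}=e_iu_i$ and
$Fu_i=f_iu_{i-1}$. By Proposition \ref{prop:GWA} this makes $U$ a $\triangle_q$-module on
which $\alpha,\beta,\gamma,\Omega$ act as claimed. The structure is unique because
$A,B,\gamma$ generate $\triangle_q$.

We use the identity $\prod_i(\xi-[uq^{2i}])=T_N(\xi)-[u^N]$ and its consequence
\begin{equation}\label{prod}
\prod_{i\in\Z/N\Z}([uq^{2i}]-[v])=(-1)^{N-1}([u^N]-[v^N]).
\end{equation}
By \eqref{prod} we have $XY=\prod_i\varphi_i=\varphi_\bt(\kappa)$. Conversely let
$(\kappa,X,Y)$ be a solution, and choose $k$ with $\e k^N=\kappa$. If $X\neq0$, take
$e_0=\e X$, $e_i=1$ for $i\neq0$, and $f_i=\varphi_i/e_i$. The case $Y\neq0$ is symmetric.
If $X=Y=0$ then some $\varphi_j$ vanishes, and we take $e_j=f_j=0$.

The characteristic polynomial of $A$ on $U$ is
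$\prod_i(\xi-[ak_i])-\prod_ie_i=T_N(\xi)-\e([\ba\kappa]+X)$. The Cayley--Hamilton theorem
gives the formula for $x$, and likewise for $y$.

The matrix of $C$ is cyclic tridiagonal. Its diagonal entries and the products of its
opposite entries depend only on $t$ and $k$. Since $\prod_ik_i=(-1)^{N-1}k^N$, the products
of the entries of $C_+$ and of $C_-$ are $-\e X/(\bb\kappa)$ and $-\e Y/(\ba\kappa)$. Hence
\begin{equation}\label{detC}
\det(\xi-C)=D(\xi)+\e\Bigl(\frac X{\bb\kappa}+\frac Y{\ba\kappa}\Bigr),
\end{equation}
where $D(\xi)$ depends only on $t$ and $k$. To find $D$ we make the special choice
$$
e_i=-\frac qa([q^{-1}k_i]-[\ell]),\qquad f_i=-\frac aq([q^{-1}abk_i]-[c]).
$$
By \eqref{prod} it has $X=X_0:=-([\kappa]-[\bl])/\ba$ and
$Y=Y_0:=-\ba([\ba\bb\kappa]-[\bc])$. Identify the dual of $U$ with the polynomials $g(v)$
of degree less than $N$, by $u_i\mapsto g(k_i)$. The transpose of $C$ sends $g$ to the
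function
$$
[ab/q]\,g(v)+\frac{[qv]-[\ell]}{abv}\bigl(g(q^2v)-g(v)\bigr)
+\frac{[abv/q]-[c]}{v}\bigl(g(q^{-2}v)-g(v)\bigr).
$$
For $g=v^n$ this is $[abq^{-2n-1}]v^n$ plus a linear combination of $v^{n-1}$ and
$v^{n-2}$. No negative power occurs: this is clear for $n=0$, and for $n=1$ the coefficient
of $v^{-1}$ is $((q^2-1)q^{-1}+(q^{-2}-1)q)/(ab)=0$. So the transpose is triangular, and its
characteristic polynomial is $T_N(\xi)-\e[\ba\bb]$. By \eqref{detC}, for every choice of
$e,f$ we get $\det(\xi-C)=T_N(\xi)-\e z$ with
$$
z=[\ba\bb]-\frac{X-X_0}{\bb\kappa}-\frac{Y-Y_0}{\ba\kappa}.
$$
Substituting $X=x-[\ba\kappa]$ and $Y=y-[\bb\kappa]$ gives \eqref{xyz}.
\end{proof}

Theorem \ref{thm:U} also holds with $t,k,e,f$ in any field containing $\F$, as one sees by
passing to an algebraic closure.

\section{The central characters of the twisted modules}\label{s:cover}

Fix $t$ and define four polynomials in $x,y,z$:
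$$
L_\pm=\sigma_\pm(\bt)-\bb^{\pm1}x-\ba^{\pm1}y,\qquad w=z-[\ba/\bb],\qquad
w'=\gamma(\bt)-xy-z-[\ba/\bb].
$$
Using \eqref{phi} and \eqref{sigma} one checks that
\begin{gather}
G_t=L_+L_--ww',\label{det}\\
(x-[\ba\kappa])(y-[\bb\kappa])-\varphi_\bt(\kappa)=\kappa L_++\kappa^{-1}L_--w-w'.\label{XY}
\end{gather}

\begin{lem}\label{lem:chart}
A point $(t;p)$ is the central character of some $U(t;k,e,f)$ with $\e k^N=\kappa$ if and
only if $L_-=\kappa w$ and $w'=\kappa L_+$ at $p$. The central characters of cyclic
bidiagonal modules are dense in $\X$.
\end{lem}
\begin{proof}
The last equation of \eqref{xyz} says that $L_-=\kappa w$. Given this, \eqref{XY} shows that
$XY=\varphi_\bt(\kappa)$ is equivalent to $w'=\kappa L_+$. The first claim now follows from
Theorem \ref{thm:U}. By \eqref{det}, both equations hold with $\kappa=L_-/w$ on the dense
subset $wL_-\neq0$ of $S_t$.
\end{proof}

\begin{lem}\label{lem:line}
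Let $\lambda=q^{-1}\ell$. The central character of $W^\delta_\lambda(a,b,c)$ is the point
$(t;x,y,z)$ with $x=[\ba/\bl]+\e\delta$ on the line
\begin{equation}\label{line}
y=[\bb/\bl],\qquad \bl x+\bb z=[\ba]+\bb\bl[\bc].
\end{equation}
\end{lem}
\begin{proof}
Put $\kappa=\bl^{-1}$, $X=\e\delta$ and $Y=0$ in \eqref{xyz}.
\end{proof}

\begin{lem}\label{lem:vee}
If a module $V$ has central character $(t;x,y,z)$, then $V^\vee$ has central character
$(t^\vee;y,x,\gamma(\bt)-xy-z)$, where $t^\vee=(b^{-1},a^{-1},c,\ell)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:chart} it suffices to treat $V=U(t;k,e,f)$. We have
$\varphi_{t^\vee}(h)=\varphi_t(h^{-1})$. In the basis $u_i'=u_{-i}$, the module $V^\vee$ is
$U(t^\vee;k^{-1},e',f')$ with $e'_i=f_{1-i}$ and $f'_i=e_{1-i}$. By \eqref{xyz} the element
$z$ acts on it as $[\ba/\bb]+\kappa L_+=[\ba/\bb]+w'$.
\end{proof}

\begin{prop}\label{prop:cover}
Theorem {\rm\ref{thm:main}(i)} holds.
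\end{prop}
\begin{proof}
Let $\chi=(t;p)$. By \eqref{det} the matrix
$\left(\begin{smallmatrix}L_-&w\\w'&L_+\end{smallmatrix}\right)$ is singular at $p$. So its
kernel contains $(1,-\kappa)$ for some $\kappa\in\F^\times$, or $(0,1)$, or $(1,0)$. In the
first case Lemma \ref{lem:chart} applies.

In the second case $w=L_+=0$, that is,
$$
z=[\bb/\ba],\qquad \ba y+\bb x=[\bc]+\ba\bb[\bl].
$$
Hence $(y,z,x)$ lies on the line \eqref{line} for $t'=(c,b,\ell,a)$. Moreover
$(\alpha(t'),\beta(t'),\gamma(t'))=(\beta(t),\gamma(t),\alpha(t))$ and $\Omega(t')=\Omega(t)$.
By Lemma \ref{lem:line} there is a cyclic bidiagonal module $U$ with central character
$(t';y,z,x)$. Then $U^\rho$ has central character $\chi$.

In the third case $L_-=w'=0$. The substitution in Lemma \ref{lem:vee} interchanges $L_+$ with
$L_-$ and $w$ with $w'$. So the image of $\chi$ falls under the second case, and $\chi$ is the
central character of some $(U^\rho)^\vee$.
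\end{proof}

\section{Proof for Theorem \ref{thm:main}}\label{s:main}

By Lemma \ref{lem:CM}, $Q=\triangle_q\otimes_Z\Frac Z$ is a finite-dimensional division
algebra with center $\Frac Z$. Let $P_u(\xi)$ be the reduced characteristic polynomial in $Q$
of $u\in\triangle_q$. Its coefficients are integral over $Z$, so they lie in $Z$ by Lemma
\ref{lem:normal}. We have $P_u(u)=0$.

\begin{prop}\label{prop:charpoly}
The division algebra $Q$ has degree $N$. For all $u\in\triangle_q$ and $\chi\in\X$, the
characteristic polynomial of $u$ on $U_\chi$ is $P_u$ evaluated at $\chi$.
\end{prop}
\begin{proof}
Let $\mathcal U$ be the variety of all $(t,k,e,f)$ in Definition \ref{defn:U}. It is cut out by
$N$ equations in ${\F^\times}^5\times\F^{2N}$, so each component has dimension at least $N+5$.
The subset $\prod_i\varphi_i=0$ has dimension $N+4$. Its complement is an open subset of the
torus with coordinates $t,k,e$. Hence $\mathcal U$ is irreducible.

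Let $\mathbb K$ be the function field of $\mathcal U$. Theorem \ref{thm:U} gives a homomorphism
$\triangle_q\to{\rm Mat}_N(\mathbb K)$. It embeds $Z$ in the scalar matrices by Lemma
\ref{lem:chart}. We obtain a homomorphism of central simple algebras
$Q\otimes_{\Frac Z}\mathbb K\to{\rm Mat}_N(\mathbb K)$, so the degree of $Q$ divides $N$. On the
other hand $\triangle_q$ has an irreducible module of dimension $N$ \cite{H21}. So it does not
satisfy the polynomial identities of smaller matrices, and the degree is $N$.

Thus the homomorphism is an isomorphism. The second claim holds at the generic point of
$\mathcal U$, and hence for every cyclic bidiagonal module. It holds for their twists because
$P_{g(u)}=g(P_u)$ for every automorphism $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i): This is Proposition \ref{prop:cover}.

(ii): Let $V$ be irreducible with central character $\chi$, and let $m\geq0$ be its
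multiplicity in $U_\chi$. By the density theorem some $u\in\triangle_q$ acts as the identity on
$V$ and as zero on every other irreducible module with central character $\chi$; there are only
finitely many of them. By Proposition \ref{prop:charpoly} the value of $P_u$ at $\chi$ is
$$
(\xi-1)^{m\dim V}\xi^{N-m\dim V}.
$$
So $m$ depends only on $\chi$. Since $P_u(u)=0$ on $V$, we have $m>0$.

(iii): Let $\mathfrak m\subset Z$ be the maximal ideal of $\chi$, and let
$\triangle_{\mathfrak m}$ be the localization of $\triangle_q$. By
\cite[Proposition 3.1]{BG}, $\triangle_{\mathfrak m}$ is Azumaya over $Z_{\mathfrak m}$ if and only
if some irreducible module with central character $\chi$ has dimension $N$. By (ii) this means
that $U_\chi$ is irreducible. By Theorem \ref{thm:huang}(i) the non-Azumaya locus in $\X$ has
dimension at most three.

Suppose that $\chi$ is smooth. By Lemma \ref{lem:CM} and the Auslander--Buchsbaum formula,
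$\triangle_{\mathfrak m}$ is free over $Z_{\mathfrak m}$. The natural map
$\triangle_{\mathfrak m}\otimes_{Z_{\mathfrak m}}\triangle_{\mathfrak m}^{\rm op}\to
\End_{Z_{\mathfrak m}}(\triangle_{\mathfrak m})$ is a map between free modules of equal rank. Its
determinant vanishes exactly on the non-Azumaya locus. That locus contains no divisor, so the
determinant is a unit and $\triangle_{\mathfrak m}$ is Azumaya.

Conversely suppose that $\triangle_{\mathfrak m}$ is Azumaya, and hence free over
$Z_{\mathfrak m}$. By Lemma \ref{lem:CM} the module $U_\chi$ has finite projective dimension over
$\triangle_{\mathfrak m}$, and so over $Z_{\mathfrak m}$. As a $Z_{\mathfrak m}$-module it is a
direct sum of copies of the residue field. Therefore $Z_{\mathfrak m}$ is regular.
\end{proof}

\section{Proof for Theorem \ref{thm:marginal}}\label{s:marginal}

\begin{proof}[Proof of Theorem \ref{thm:marginal}]
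(i): The eight weights $b^{\pm1}\ell^{\pm1}$, $a^{\pm1}c^{\pm1}$ form one $\W$-orbit. So the
condition on $y$ says that $y=[\bb/\bl]$ after moving $t$ by an element of $\W$. It is necessary
by Theorem \ref{thm:huang}(iv) and Lemma \ref{lem:line}.

Conversely suppose that $y=[\bb/\bl]$. Then
$$
G_t=\bigl(\bl x+\bb z-[\ba]-\bb\bl[\bc]\bigr)
\bigl(\bl^{-1}x+\bb^{-1}z-[\ba]-\bb^{-1}\bl^{-1}[\bc]\bigr).
$$
After inverting both $b$ and $\ell$ if necessary, the point $(x,y,z)$ lies on the line
\eqref{line}. By Lemma \ref{lem:line} and Theorem \ref{thm:main}(ii), the module is isomorphic to
some $W^\delta_\lambda(a,b,c)$. This module has the marginal weight $b\lambda^{-1}$ by
\eqref{verma}.

(ii): By Lemma \ref{lem:line} the seven scalars form the central character. Now apply Theorem
\ref{thm:main}.
\end{proof}

\section{The affine roots and the modules $V(\pi)$}\label{s:roots}

Fix $t$ and a resonant component $\Psi$ of $\Phi_t$. The lattice $\Z\Psi$ is free, so there is a
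homomorphism $\zeta:\Z\Psi\to\Z$ with $r(t)=q^{2\zeta(r)}$ for all $r\in\Psi$. Identify
$(r,\zeta(r)+jN)\in\widehat\Psi$ with the affine function $r+jN$ on
${\rm Hom}(\Z\Psi,\mathbb R)$. The second coordinate of an affine root is then its value at
$\zeta$. A base with all $s_i\geq0$ is given by any alcove whose closure contains $\zeta$. Two such
alcoves differ by an element of the affine Weyl group that fixes $\zeta$. Hence the $s_i$ are unique
up to an automorphism of the diagram. Fix such a base. Every $(r,m)\in\widehat\Psi$ with $m>0$ is a
positive root.

Write $\{V\}$ for the class of $V$ in the Grothendieck group of finite-dimensional modules. It is
determined by the characteristic polynomials of the elements of $\triangle_q$ on $V$. On
$V_{m-1}(a,b,c)$ their coefficients are Laurent polynomials in $a,b,c$. By Theorem
\ref{thm:huang}(ii), (iii) they are invariant under the inversions of $a,b,c$ on a dense set, and
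hence everywhere. By Lemma \ref{lem:W}(iii) the class $\{\pi\}:=\{V(\pi)\}$ is therefore well
defined. We put $\{(r,0)\}=0$.

The zeros of $\varphi_t$ are
$$
h_1=\ell^{-1},\qquad h_2=\ell,\qquad h_3=(abc)^{-1},\qquad h_4=c(ab)^{-1}.
$$
The roots $r_{ij}=h_j/h_i$ with $i\neq j$ form a subsystem of type $A_3$. It has the base
$r_{12}=\ell^2$, $r_{23}=(abc\ell)^{-1}$, $r_{34}=c^2$. The reflections in these three roots permute
the four pairs $(ah_j,bh_j)$ by the transpositions $(1\,2)$, $(2\,3)$, $(3\,4)$.

Suppose that $h$ and $q^{2m}h$ are zeros of $\varphi_t$, where $0<m<N$. In Definition \ref{defn:U}
take $k=qh$, so that $\varphi_0=\varphi_m=0$, and take $e_0=f_0=e_m=f_m=0$. Then
$u_0,\ldots,u_{m-1}$ span a direct summand of $U$. Let $\Sigma(h,m)$ be its class, and put
$\Sigma(h,0)=0$. This class does not depend on the remaining $e_n,f_n$. Indeed, if
$\varphi_n\neq0$ we may rescale the basis to get $e_n=1$, and if $\varphi_n=0$ the matrices are block
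triangular at the position $n$. The same remark shows that
\begin{equation}\label{segment}
\Sigma(h,m+m')=\Sigma(h,m)+\Sigma(q^{2m}h,m')
\end{equation}
whenever $m,m'\geq0$, $m+m'<N$, and $h,q^{2m}h,q^{2(m+m')}h$ are zeros of $\varphi_t$.

\begin{lem}\label{lem:segment}
If $i\neq j$ and $h_j=q^{2m}h_i$ with $0\leq m<N$, then $\Sigma(h_i,m)=\{(r_{ij},m)\}$.
\end{lem}
\begin{proof}
We may assume that $m>0$. For $k=qh_i$ the diagonal entries of $A$ and $B$ are
$[q^{2n+1}ah_i]$ and $[q^{2n+1}bh_i]$, and
$$
\varphi_n=(ah_i)(bh_i)\,q^{-4n}\prod_{l=1}^4\Bigl(q^{2n}-\frac{ah_l}{ah_i}\Bigr).
$$
These data depend only on the pair $(ah_i,bh_i)$ and the multiset of all four pairs. Also
$\gamma(t)$ is $\W$-invariant. So we may apply the Weyl group of the subsystem $\{r_{ij}\}$ and
assume that $(i,j)=(1,2)$ and $\ell=q^m$. For $e_1=\cdots=e_{m-1}=1$ the summand is then
$V_{m-1}(a,b,c)$, by \eqref{verma}.
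\end{proof}

\begin{prop}\label{prop:add}
Let $\pi=(r,m)=\sum_ic_i\pi_i$ be a positive root of $\widehat\Psi$ with $m<N$. Then
$\{\pi\}=\sum_ic_i\{\pi_i\}$.
\end{prop}
\begin{proof}
We use induction on $\sum_ic_i$, and we may assume that $\pi$ is not simple. Since
$\sum_ic_i\langle r,r_i\rangle=2$, some $j$ has $\langle r,r_j\rangle>0$. If $r=r_j$ then $\pi$ is
$\pi_j$ plus a positive multiple of $(0,N)$, which contradicts $m<N$. Hence
$\langle r,r_j\rangle=1$, and $\pi'=\pi-\pi_j=(r',m')$ is a positive root with
$\langle r_j,r'\rangle=-1$. By Lemma \ref{lem:W}(iii) we may assume that
$(r_j,r')=(r_{12},r_{23})$, so that $r=r_{13}$. Lemma \ref{lem:segment} and \eqref{segment} give
$\{\pi\}=\{\pi_j\}+\{\pi'\}$. The induction hypothesis applies to $\pi'$.
\end{proof}

\section{Proof for Theorem \ref{thm:fiber}}\label{s:fiber}

\begin{lem}\label{lem:distinct}
Let $\Psi,\Psi'$ be resonant components of $\Phi_t$. Let $\pi_i\in\widehat\Psi$ and
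$\pi'_j\in\widehat\Psi'$ be simple roots with positive second coordinates, where the same base is
used if $\Psi=\Psi'$. Then $V(\pi_i)$ is irreducible. If $V(\pi_i)\cong V(\pi'_j)$ then $\Psi=\Psi'$
and $i=j$.
\end{lem}
\begin{proof}
Normalize $\pi_i=(\ell^2,m)$ with $\ell=q^m$. Suppose that $V(\pi_i)$ is reducible. By Theorem
\ref{thm:huang}(ii) some root $r'=a^{\pm1}b^{\pm1}c^{\pm1}\ell$ has $r'(t)=q^{2m'}$ with $0<m'<m$.
Since $\langle r',\ell^2\rangle=1$, this root lies in $\Psi$. Then $(r',m')$ and $\pi_i-(r',m')$ are
positive roots of $\widehat\Psi$. This contradicts the simplicity of $\pi_i$.

Now suppose that $V(\pi_i)\cong V(\pi'_j)$. Then $\pi'_j=(r'_j,m)$, and by Theorem
\ref{thm:huang}(iii) some $g\in\W$ fixes $t$ and sends $r_i$ to $r'_j$. By Lemma \ref{lem:W}(ii),
$g$ is a product of reflections in roots $r$ with $r(t)=1$. Such a reflection fixes $\Psi$ pointwise
unless $r\in\Psi$. If $r\in\Psi$, it acts on $\widehat\Psi$ as the reflection in $(r,0)$. The
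coefficients of $(r,0)$ in the base have a common sign, so $(r,0)$ involves only those $\pi_l$ with
$s_l=0$. Hence $g$ preserves $\widehat\Psi$ and does not change the coefficient of $\pi_i$ in any
affine root. It follows that $\Psi'=\Psi$ and $j=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Let $\Psi$ be resonant and let $\pi=(r,m)\in\widehat\Psi$ with $0<m<N$. Normalize $r=r_{12}$ and
$\ell=q^m$. Take $U$ with $k=qh_1$ and $e_0=f_0=e_m=f_m=0$. Then $\kappa=\bl=\pm1$ and $X=Y=0$. By
\eqref{xyz} the central character of $U$ is $(t;[\ba\bl],[\bb\bl],[\bc\bl])$. The module $U$ is a
direct sum of two modules with classes $\Sigma(h_1,m)$ and $\Sigma(h_2,N-m)$. Since
$(r,m)+(-r,N-m)=\sum_in_i\pi_i$, Lemma \ref{lem:segment} and Proposition \ref{prop:add} give
$$
\{U\}=\{(r,m)\}+\{(-r,N-m)\}=\sum_in_i\{\pi_i\}.
$$
The right-hand side is independent of $\pi$ and of the normalization. Hence so is the central
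character, and $p_\Psi$ is well defined. The point $(t;p_\Psi)$ is singular by Theorem
\ref{thm:main}(iii). Part (ii) follows from Theorem \ref{thm:main}(ii) and Lemma
\ref{lem:distinct}. That lemma also shows that $\Psi\mapsto p_\Psi$ is injective.

Finally let $(t;p)$ be singular. By Theorems \ref{thm:main} and \ref{thm:huang}(i) it is the central
character of some $V_{m-1}(a,b,c)$ with $0<m<N$. This module is a direct summand of the module $U$
above for the parameter $(a,b,c,q^m)$. By Lemma \ref{lem:W}(i) we may assume that this parameter is
$t$. Then $p=p_\Psi$, where $\Psi$ is the resonant component containing $\ell^2$.
\end{proof}

\section{Proof for Theorem \ref{thm:mckay}}\label{s:mckay}

The ring $R$ is a complete normal local domain of dimension two, by Lemma \ref{lem:normal}. The four
elements that define $\triangle_t$ are locally part of a system of parameters of $Z$. So $\hD$ is
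maximal Cohen--Macaulay by Lemma \ref{lem:CM}, and hence it is a reflexive $R$-module. By Theorems
\ref{thm:main} and \ref{thm:fiber}, it is Azumaya of degree $N$ on the punctured spectrum of $R$.

\begin{lem}\label{lem:split}
If $M$ is a $\hD$-module that is reflexive of rank $N$ over $R$, then $\hD\cong\End_R(M)$.
\end{lem}
\begin{proof}
On the punctured spectrum $M$ is locally free of rank $N$. So the map $\hD\to\End_R(M)$ is an
isomorphism there. Both sides are reflexive, hence it is an isomorphism.
\end{proof}

We use the McKay correspondence in the form proved by Artin and Verdier \cite{AV}, which is valid in
all characteristics. The indecomposable reflexive modules over a complete rational double point
correspond to the vertices of its affine Dynkin diagram, and their ranks are the numbers $n_i$. For
$\F[[X,Y,u]]/(XY-u^{n+1})$ they are the ideals $(X,u^j)$, $1\leq j\leq n+1$, in this cyclic order.

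\begin{prop}\label{prop:A}
Theorem {\rm\ref{thm:mckay}(ii)} holds when $\Psi$ has type $A_n$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:W}(iii) we may assume that a base of $\Psi$ consists of the first $n$ of the roots
$r_{12},r_{23},r$, where $r\in\{a^2,b^2,c^2\}$. Twisting by $\rho$ permutes $a,b,c$ cyclically, so we
may take $r=c^2$. Then $\Psi=\{r_{ij}\mid i,j\leq n+1\}$. Moreover $h_j^N=h_1^N$ if and only if
$j\leq n+1$, and $\bl^2=1$.

As $\Psi$ is resonant, two of $h_1,\ldots,h_{n+1}$ are distinct. Lemma \ref{lem:segment} for this pair
shows that $p$ is the image of $(\kappa,X,Y)=(\bl,0,0)$ under \eqref{xyz}. Thus
$p=([\ba\bl],[\bb\bl],[\bc\bl])$ and $w(p)=[\bc\bl]-[\ba/\bb]$. If $w(p)=0$, then one of the roots
$ab^{-1}(c\ell)^{\pm1}$ lies in $\Phi_t$. It is not orthogonal to $\ell^2$, so it lies in $\Psi$. But it
is not one of the $r_{ij}$. Hence $w(p)\neq0$.

By Lemma \ref{lem:chart} the map \eqref{xyz} is therefore an isomorphism near $p$, with
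$\kappa=L_-/w$. Hensel's lemma gives $k\in R$ with $\e k^N=\kappa$ and $k(p)=qh_1$. Put $u=k-qh_1$.
Since $N\neq0$ in $\F$ we obtain
$$
R=\F[[X,Y,u]]/(XY-\varphi_1\varphi_2\cdots\varphi_N),\qquad \varphi_i=\varphi_t(q^{2i-1}k).
$$
Write $h_1,\ldots,h_{n+1}$, in some order, as $q^{2m_j}h_1$ with
$0<m_1\leq\cdots\leq m_{n+1}=N$, and put $m_0=0$. For $1\leq i\leq N$ the element $\varphi_i$ is a
unit of $\F[[u]]$ times $u^{\#\{j\mid m_j=i\}}$. So $R$ is a rational double point of type $A_n$. The
ratios of cyclically consecutive zeros, paired with the gaps $m_{j+1}-m_j$, form a base of
$\widehat\Psi$. Hence we may take $s_j=m_{j+1}-m_j$ for $0\leq j\leq n$.

Form the cyclic bidiagonal module over $\Frac R$ with this $k$, with $e_0=\e X$, with $e_i=1$ for
$i\neq0$, and with $f_i=\varphi_i/e_i$. By Theorem \ref{thm:U} the elements $x,y,z$ act on it through
their images in $R$. Define
$$
M=\bigoplus_{i=0}^{N-1}I_iu_i,\qquad I_i=R+RX^{-1}\varphi_{i+1}\varphi_{i+2}\cdots\varphi_N.
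$$
We have $I_0=R$, and $I_{i-1}\subseteq I_i$ and $\varphi_iI_i\subseteq I_{i-1}$ for $1\leq i\leq N-1$.
Also $XI_{N-1}\subseteq I_0$ and $X^{-1}\varphi_NI_0\subseteq I_{N-1}$. So $M$ is invariant under
$K^{\pm1},E,F$, and it is a $\hD$-module. For the $s_j$ indices $i$ with $m_j\leq i<m_{j+1}$ we have
$I_i\cong(X,u^{n+1-j})$. The proposition follows from Lemma \ref{lem:split}.
\end{proof}

\begin{prop}\label{prop:D}
Theorem {\rm\ref{thm:mckay}(ii)} holds when $\Psi$ has type $D_4$.
\end{prop}
\begin{proof}
Here $\ba^2=\bb^2=\bc^2=\bl^2=\ba\bb\bc\bl=1$, so $\W$ fixes $\bt$ in $T$. The substitution
$$
(x,y,z)=\bl\,\bigl(\ba(2+x_1),\,\bb(2+x_2),\,\bc(2+x_3)\bigr)
$$
moves $p$ to the origin. With $v=x_1+x_2+x_3$ it turns $G_t$ into
$$
(x_1+x_2+x_3)^2+x_1x_2x_3=v^2+x_1x_2v-x_1x_2(x_1+x_2).
$$
This is a rational double point of type $D_4$ in every characteristic \cite{Art}.

Let $s_i>0$. Choose $u\in\triangle_q$ that acts as a projection of rank one on $V(\pi_i)$ and as zero
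on the other irreducible $\hD$-modules. By Proposition \ref{prop:charpoly} and Theorem
\ref{thm:fiber}, the value of $P_u$ at $(t;p)$ is $(\xi-1)^{n_i}\xi^{N-n_i}$. Hensel's lemma lifts this
factorization to $R[\xi]$. The lifted factors are coprime, and they give an idempotent
$\eta_i\in R[u]\subseteq\hD$ that acts on the irreducible modules as $u$ does. Thus $\eta_i$ is
primitive. In the central simple algebra $\hD\otimes_R\Frac R$ it has reduced rank $n_i$.

We claim that there is a module $M$ as in Lemma \ref{lem:split}. If $s_i>0$ for some $i$ with $n_i=1$,
take $M=\hD\eta_i$. Otherwise $N$ is twice the central Kac coordinate, so the characteristic is not
two. Then $R=\widetilde R^H$, where the quaternion group $H$ of order eight acts on
$\widetilde R=\F[[v_1,v_2]]$ freely away from the closed point \cite{Art}. Let $\Gamma$ be the reflexive
hull of $\hD\otimes_R\widetilde R$ over $\widetilde R$. It is a free $\widetilde R$-module, and it is an
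Azumaya algebra away from the closed point. The determinant argument of Section \ref{s:main} shows
that it is Azumaya. Hence $\Gamma\cong\End_{\widetilde R}(\widetilde R^N)$.

The group $H$ acts semilinearly on $\Gamma$ and fixes $\hD$ pointwise. By the Skolem--Noether theorem
each element of $H$ acts as conjugation by a semilinear automorphism of $\widetilde R^N$. The
obstruction to choosing these automorphisms multiplicatively lies in $H^2(H,\widetilde R^\times)$. Now
$\widetilde R^\times$ is the product of $\F^\times$ and a uniquely $2$-divisible group, and $H$ has
trivial Schur multiplier. So this cohomology group vanishes, and $H$ acts on $\widetilde R^N$. The
module of invariants $M=(\widetilde R^N)^H$ is reflexive of rank $N$ over $R$ and is invariant under
$\hD$. The claim follows.

Thus $\hD\cong\End_R(M)$. Since $R$ is complete and $\dim V(\pi_i)=s_i$, the left module $\hD$ is the
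direct sum of $s_i$ copies of each $\hD\eta_i$. Therefore $M\cong\bigoplus_i(\eta_iM)^{\oplus s_i}$, where
the $\eta_iM$ are mutually nonisomorphic indecomposable reflexive modules of rank $n_i$. The ring $R$
has four indecomposable reflexive modules of rank one and one of rank two. Every permutation of the
four outer vertices is an automorphism of the diagram. Hence the required labeling exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mckay}]
In case (i), $\hD$ is Azumaya of degree $N$ over a complete local ring with algebraically closed
residue field. So it is a matrix algebra. Part (ii) follows from Propositions \ref{prop:A} and
\ref{prop:D}.
\end{proof}

The irreducible $\triangle_q$-modules are now completely classified. For general finite-dimensional
modules, Theorem \ref{thm:mckay} assumes that $\alpha,\beta,\gamma,\Omega$ act as scalars. We leave the
following question open.

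\begin{prob}
Describe up to Morita equivalence the completion of $\triangle_q$ itself at a singular point of $\X$.
\end{prob}

\end{document}
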